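\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\tp}{\tilde p}
\newcommand{\tr}{\tilde r}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title[Restricted X-ray transforms]{Sharp endpoint estimates for restricted X-ray transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all Lorentz space bounds for the X-ray transform associated to the moment curve at its critical pair of Lebesgue exponents; in particular we remove the $\epsilon$ from a theorem of Laghi. We also prove the endpoint mixed norm estimate, which completes the proof of a conjecture of Dendrinos and Stovall. Both results hold uniformly for polynomial curves of bounded degree equipped with affine arclength.
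\end{abstract}
\maketitle

\section{Introduction}
The aim of this note is to settle two endpoint problems for the X-ray transform restricted to a curve of directions. Let $d\geq3$, and put $n=d-1$ and $Q=d(d-1)/2$. Given a polynomial curve $\gamma:\R\to\R^n$ of degree at most $N$, we consider
\begin{equation}\label{X}
Xf(t,y)=\int_\R f(s,y+s\gamma(t))\,ds,\qquad (t,y)\in\R\times\R^n.
\end{equation}
We assume that the torsion $L=\det(\gamma',\ldots,\gamma^{(n)})$ is not identically zero, and we give the space of lines the measure $d\mu(t)\,dy$, where $d\mu=|L|^{1/Q}dt$ is affine arclength. For the moment curve $\gamma(t)=(t,\ldots,t^{d-1})$ this is a multiple of Lebesgue measure. The critical exponents are
\[p_d=\frac{d(d+1)}{d^2-d+2},\qquad q_d=\frac{d+1}{d-1}.\]

\begin{thm}\label{lorentz}
Let $1\leq u,v\leq\infty$. Then
\[X:L^{p_d,u}(\R^d)\to L^{q_d,v}(d\mu\,dy)\iff u\leq v,\quad u\leq q_d,\quad v\geq p_d,\]
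and the norm is then bounded in terms of $d,N,u,v$. In particular, $X:L^{p_d}\to L^{q_d,p_d}$.
\end{thm}

For the moment curve, Christ and Erdo\u{g}an \cite{CE} proved the restricted weak type $(p_d,q_d)$ bound. Laghi \cite{L}, with $s$ confined to an interval in (\ref{X}), proved that $X:L^{p_d}\to L^{q_d,p_d+\epsilon}$ for every $\epsilon>0$, and showed that the second index cannot be smaller than $p_d$. The strong type bound was extended to polynomial curves in \cite{DS} and to a larger class of operators in \cite{CDSS}. Further Lorentz bounds are due to Biswas \cite{Bi}. The Lorentz bounds of \cite{L,Bi} rest on Christ's extrapolation argument \cite{C2}, which requires all three inequalities in Theorem \ref{lorentz} to be strict; see \cite{S}.

The $(p_d,q_d)$ bound belongs to a family of mixed norm estimates, whose conjectured endpoint is given by
\[\tp=\frac{d+2}{d},\qquad \tr=\frac{d^2+d-2}{d^2-d-2}.\]
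We prove this endpoint estimate, again with the optimal Lorentz index.

\begin{thm}\label{mixed}
There is a constant $C$, depending only on $d$ and $N$, such that
\[\Big(\int_\R\|Xf(t,\cdot)\|_{L^{\tr,\tp}(\R^n)}^{\tp}\,d\mu(t)\Big)^{1/\tp}\leq C\|f\|_{L^{\tp}(\R^d)}.\]
\end{thm}

\begin{cor}\label{full}
Suppose that $1\leq p,q,r\leq\infty$ satisfy
\begin{equation}\label{pqr}
\frac dp\leq\frac nr+1,\qquad \frac Qp\leq\frac1q+\frac Qr,\qquad\frac{Q-1}p\leq\frac Qr.
\end{equation}
If the first two relations are equalities, then $X:L^p\to L^q(d\mu;L^r(dy))$, with norm bounded in terms of $d$ and $N$. If $s,t,y$ are confined to bounded sets, then $X$ is bounded for all triples satisfying (\ref{pqr}).
\end{cor}

Indeed $L^{\tr,\tp}\subset L^{\tr}$ since $\tp<\tr$, and the first assertion follows by interpolation with the trivial $L^1\to L^\infty(L^1)$ bound. For the second, interpolate further with the $L^\infty$ bound and use H\"older's inequality.

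Conditions (\ref{pqr}) are necessary \cite{E}. For the localised operator and the moment curve, their sufficiency away from endpoints is due to Wolff \cite{W}, Erdo\u{g}an \cite{E}, and Christ and Erdo\u{g}an \cite{CE}. The first assertion of Corollary \ref{full} is the estimate conjectured by Dendrinos and Stovall \cite[Conjecture 2.1]{DS}. They proved it except at $(\tp,\tp,\tr)$, where they obtained a restricted weak type substitute. This last case is recorded as open in \cite{Bi}, even for the moment curve.

The following standard examples (compare \cite{L,S}) show that both theorems are sharp. Fix $t_0$ with $L(t_0)\neq0$, let $K_\delta=\{\sum_jc_j\gamma^{(j)}(t_0):|c_j|\leq\delta^j\}$, and for small $\lambda,\delta>0$ put
\[E=\{(s,x):0\leq s\leq\lambda,\ x-s\gamma(t_0)\in C\lambda K_\delta\},\qquad F=[t_0,t_0+\delta]\times\lambda K_\delta,\]
with $C$ large. Then $X\chi_E\geq\lambda$ on $F$ and, with constants depending on $\gamma$,
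\[|E|\approx\lambda^d\delta^Q,\qquad |F|\approx\lambda^n\delta^{Q+1},\qquad\lambda|F|^{1/q_d}\approx|E|^{1/p_d}.\]
Take $m$ such pairs $(E_i,F_i)$, made disjoint by translations in $x$ and $y$. The ratios of the $|E_i|$ and those of the $|F_i|$ can be prescribed independently. For $f=\sum_i|E_i|^{-1/p_d}\chi_{E_i}$ we have $Xf\gtrsim\sum_i|F_i|^{-1/q_d}\chi_{F_i}$. If both sequences of measures are geometric, boundedness forces $m^{1/v}\lesssim m^{1/u}$. If instead the $|F_i|$ are comparable we get $m^{1/q_d}\lesssim m^{1/u}$, and if the $|E_i|$ are comparable we get $m^{1/v}\lesssim m^{1/p_d}$. This proves necessity in Theorem \ref{lorentz}. Fixing $\delta$ and taking $\lambda_i=2^{-i}$ and $f=\sum_i|E_i|^{-1/\tp}\chi_{E_i}$ shows likewise that the Lorentz index in Theorem \ref{mixed} cannot be lowered.

\emph{Notation.} Implicit constants in $\lesssim$ and $\approx$, and positive constants $c,C$, depend only on $d$, $N$ and the exponents at hand. Sets are Borel, and those appearing in the hypotheses of our lemmas have positive finite measure. We write
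\[\Gamma=(1,\gamma),\qquad \pi_t(s,x)=x-s\gamma(t),\qquad F_t=\{y:(t,y)\in F\}.\]
The point $z\in\R^d$ lies on the line $(t,y)$ when $\pi_tz=y$.

\section{Preliminary statements}
We use the following result of \cite{DW}, applied to an antiderivative of $\Gamma$; see also \cite[\S4]{DS}.

\begin{thm}[Dendrinos--Wright]\label{DW}
The real line is the union of $O(1)$ disjoint intervals, on each of which
\[|\det(\Gamma(\xi_1),\ldots,\Gamma(\xi_d))|\gtrsim\prod_i|L(\xi_i)|^{1/d}\prod_{i<j}|\xi_i-\xi_j|,\qquad |L(\xi)|\approx A|\xi-b|^k.\]
Here $A>0$, $0\leq k\lesssim1$, and $b$ is not interior to the interval.
\end{thm}

It suffices to treat the interior of one such interval. Our estimates are invariant under reparametrisation, so after an affine change of $\xi$ we may assume that $\xi>0$ and $|L(\xi)|\approx\xi^k$. Put $\kappa=k/Q$ and $t=\xi^{1+\kappa}$, so that $d\mu\approx dt$. From now on we regard $\gamma$ as a smooth function of $t$ in an open interval $T\subset(0,\infty)$, and the space of lines is $T\times\R^n$ with Lebesgue measure. The adjoint of $X$ is
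\[X^*g(z)=\int_Tg(t,\pi_tz)\,dt.\]
Let $\tau=1/(2+2\kappa)$, so that $1\lesssim\tau\leq1/2$, and define
\[D(t,t')=|t-t'|\Big(\frac{\min(t,t')}{\max(t,t')}\Big)^{1/2-\tau}.\]
By distinguishing whether or not $t/t'\in[1/2,2]$, one sees that
\begin{equation}\label{D}
t,t'\gtrsim\beta,\quad |t-t'|\gtrsim\beta'\geq\beta\quad\Longrightarrow\quad D(t,t')\gtrsim\beta(\beta'/\beta)^{1/2+\tau}.
\end{equation}
The next lemma contains all that we shall use about the curve.

\begin{lem}\label{curve}
For $t_1,\ldots,t_d\in T$,
\begin{equation}\label{G1}
|\det(\Gamma(t_1),\ldots,\Gamma(t_d))|\gtrsim\prod_{i<j}D(t_i,t_j).
\end{equation}
Moreover, there is a continuous family of bases $e_1(t),\ldots,e_n(t)$ of $\R^n$, with determinant of size $\approx1$, such that for $t,t'\in T$ with $t/t'\in[1/2,2]$,
\begin{equation}\label{G2}
\gamma(t')-\gamma(t)=\sum_{j=1}^nc_je_j(t),\qquad|c_j|\lesssim|t-t'|^j.
\end{equation}
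\end{lem}
\begin{proof}
The lower bound in Theorem \ref{DW} is comparable to $\prod_{i<j}|\xi_i-\xi_j|(\xi_i\xi_j)^{\kappa/2}$, and $|t-t'|\approx|\xi-\xi'|\max(\xi,\xi')^\kappa$. This gives (\ref{G1}).

Put $e_j=\xi^{-j\kappa}\partial_\xi^j\gamma$. For (\ref{G2}) it suffices to show that if $|L|$ is comparable to a constant between $\xi$ and $\xi'$, then $\gamma(\xi')-\gamma(\xi)=\sum_{j\leq n} a_j\partial_\xi^j\gamma(\xi)$ with $|a_j|\lesssim|\xi-\xi'|^j$. This statement is affine invariant, so we may assume that $\xi=0$, $\xi'=1$, and that the components of $\partial_\xi\gamma$ are orthonormal in $L^2[0,1]$. Such tuples of polynomials form a compact set, and none has identically vanishing Wronskian. Hence $\sup_{[0,1]}|L|\approx1$, and so $|L(0)|\approx1$. Cramer's rule gives $|a_j|\lesssim1$.
\end{proof}

We now set up Christ's method of refinements \cite{C1}, in the form used in \cite{CE,L,DS}. A \emph{walk} is a sequence $w_0,\ldots,w_d$ consisting alternately of points and lines, in which consecutive terms are incident. Given $w_0$, we identify the walk with the $d$-tuple of first coordinates of $w_1,\ldots,w_d$. Let $t_1,\ldots,t_k$ be the first coordinates of its lines, in order. A line is \emph{interior} if it is neither $w_0$ nor $w_d$. Put $m_i=2$ if the $i$th line is interior and $m_i=1$ otherwise, so that $\sum_im_i=d$. For an interior line, let $\sigma_i$ be the $s$-coordinate of the following point minus that of the preceding point.

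\begin{lem}\label{jac}
If $\Omega$ is a set of walks which start at $w_0$ and end in $Z$, then
\[|Z|\gtrsim\int_\Omega\ \prod_{m_i=2}|\sigma_i|\prod_{i<j}D(t_i,t_j)^{m_im_j}.\]
\end{lem}
\begin{proof}
If $w_0$ is a point, let $z_*=w_0$. If $w_0=(t_1,y)$ is a line, let $z_*=(0,y)$ and let $\sigma_1$ be the $s$-coordinate of $w_1$. The passage from the $s$-coordinates to the $\sigma_i$ preserves measure. The last point of the walk is
\[z=z_*+\sum\sigma_i\Gamma(t_i),\]
the sum being over the lines other than $w_d$, and $w_d$ is either $z$ or $(t_k,\pi_{t_k}z)$. Note that $\det(\pi_tv_1,\ldots,\pi_tv_n)=\det(\Gamma(t),v_1,\ldots,v_n)$. In both cases, therefore, the Jacobian of $w_d$ is, up to sign, $\prod_{m_i=2}\sigma_i$ times the determinant whose columns are all the $\Gamma(t_i)$ together with the $\Gamma'(t_i)$ for $m_i=2$. Letting pairs of arguments coalesce in (\ref{G1}) shows that its absolute value dominates the integrand.

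Consider two walks with the same $w_0$ and $w_d$, at both of which the integrand is nonzero. Subtracting the formulas for $z$ gives a linear relation among at most $d$ distinct vectors $\Gamma(t)$. These are independent by (\ref{G1}). So the pairs $(t_i,\sigma_i)$ of the interior lines agree up to order, and $\sigma_1$ agrees if $w_0$ is a line. The endpoint map thus has multiplicity at most $k!$, and the area formula finishes the proof.
\end{proof}

\begin{lem}\label{tower}
Suppose that $X^*\chi_{F_\iota}\geq\beta_\iota>0$ on $H$ for $\iota=1,2$, and let $\alpha_\iota=\beta_\iota|H|/|F_\iota|$. Prescribe whether walks start at a point or at a line, and give the $i$th line a label $\iota(i)\in\{1,2\}$. Then there are $w_0$ and a set $\Omega$ of walks from $w_0$, with points in $H$ and $i$th line in $F_{\iota(i)}$, such that:
\begin{enumerate}
\item given the earlier coordinates, $t_i$ ranges over a set of measure $\gtrsim\beta_{\iota(i)}$ (unless the line is $w_0$), and the coordinate of the next point, if any, ranges over a set of measure $\gtrsim\alpha_{\iota(i)}$;
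\item $t_i\gtrsim\beta_{\iota(i)}$, $|t_i-t_j|\gtrsim\beta_{\iota(i)}$ for $j<i$, and $|\sigma_i|\gtrsim\alpha_{\iota(i)}$ for interior lines.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H^0=H$, and for $1\leq j\leq d$ define
\[F_\iota^j=\Big\{\ell\in F_\iota:X\chi_{H^{j-1}}(\ell)\geq\frac{\alpha_\iota}{8d}\Big\},\quad H^j=\Big\{z\in H^{j-1}:X^*\chi_{F_\iota^j}(z)\geq\frac{\beta_\iota}2,\ \iota=1,2\Big\}.\]
At a point of $H^{j-1}\setminus H^j$ we have $X^*\chi_{F_\iota\setminus F_\iota^j}>\beta_\iota/2$ for some $\iota$. Hence
\[|H^{j-1}\setminus H^j|\leq\sum_\iota\frac2{\beta_\iota}\int_{F_\iota\setminus F_\iota^j}X\chi_{H^{j-1}}\leq\frac{|H|}{2d},\]
and $H^d\neq\emptyset$. Start from a point of $H^d$, and pass successively to $F^d_{\iota(1)}$, $H^{d-1}$, $F_{\iota(2)}^{d-1}$, and so on. Deleting $O(1)$ short intervals at each step ensures (2). If the walk is to start at a line, take $w_0$ to be one of the lines obtained at the first step.
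\end{proof}

Parts (a) and (c) below are weighted variants of \cite[Lemma 2]{L}. Part (b) exploits separation of directions and is the basis of Theorem \ref{mixed}.

\begin{lem}\label{multi}
Suppose that $X^*\chi_{F_\iota}\geq\beta_\iota>0$ on $H$ for $\iota=1,2$.

\textup{(a)} If $\beta_1\leq\beta_2$, then
\[|H|^n\beta_1^{Q+d}(\beta_2/\beta_1)^{q_d'+n\tau}\lesssim|F_1|^n|F_2|.\]

\textup{(b)} If $D(t,t')\gtrsim D_0$ whenever $(t,y)\in F_1$ and $(t',y')\in F_2$, then for $a\in\{1,2\}$ and $b=d-a$,
\begin{equation}\label{ab}
|H|^n\beta_1^{a(a+1)/2}\beta_2^{b(b+1)/2}D_0^{ab}\lesssim|F_1|^a|F_2|^b.
\end{equation}

\textup{(c)} If instead $X\chi_{E_\iota}\geq\alpha_\iota>0$ on $G$ for $\iota=1,2$, then
\[|G|^Q\alpha_1^{Q+d}(\alpha_2/\alpha_1)^2\lesssim|E_1|^Q|E_2|.\]
\end{lem}
\begin{proof}
For (a) and (b), apply Lemmas \ref{jac} and \ref{tower} to walks ending in a line. Let $a$ and $b$ be the sums of the $m_i$ over the lines labelled $1$ and $2$, and suppose that $D(t_i,t_j)\gtrsim D_0$ on $\Omega$ for lines with different labels. For two lines labelled $\iota$ we have $D\gtrsim\beta_\iota$ by (\ref{D}). Apart from the factors $D$, an initial line contributes $\alpha_\iota$ to the lower bound in Lemma \ref{jac}, an interior line contributes $\alpha_\iota^2\beta_\iota$, and the final line contributes $\beta_\iota$. After substituting $\alpha_\iota=\beta_\iota|H|/|F_\iota|$, the total exponent of $\beta_1$ is
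\[\sum_{\iota(i)=1}\frac{m_i(m_i+1)}2+\sum_{\substack{i<j\\ \iota(i)=\iota(j)=1}}m_im_j=\frac{a(a+1)}2,\]
and similarly for $\beta_2$. This yields (\ref{ab}).

For (b), give the label $1$ only to the final line, or only to one interior line. For (a), give the label $2$ only to the final line. Then $(a,b)=(n,1)$, and by (\ref{D}) we may take $D_0=\beta_1(\beta_2/\beta_1)^{1/2+\tau}$. It remains to note that $q_d'=1+n/2$.

For (c), let $\beta=\alpha_1|G|/|E_1|$, and refine the pair $(E_1,G)$ as in Lemma \ref{tower}, with the roles of points and lines exchanged. We obtain walks ending in a point, with lines in $G$, which satisfy (1) and (2) with parameters $\alpha_1,\beta$. At the last step we choose the point in $E_2$ instead, with $\alpha_2$ in place of $\alpha_1$. The last line is interior, and the number of interior lines plus $\sum_{i<j}m_im_j$ equals $Q$. Lemma \ref{jac} therefore gives $|E_2|\gtrsim\alpha_2^2\alpha_1^{d-2}\beta^Q$, which is (c).
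\end{proof}

\section{Lorentz space estimates}
Theorem \ref{lorentz} follows from an abstract result, which supplies the endpoints in the extrapolation theorem of \cite{C2} and \cite[\S4]{S}. As in those papers, we control overlaps by the Cauchy--Schwarz inequality. The difference is that we first shrink each pair of level sets, and measure quasiextremality relative to the shrunken pair.

Let $S$ and $S^*$ be mutually adjoint positive operators between $\sigma$-finite measure spaces, and write $\ct(E,F)=\langle S\chi_E,\chi_F\rangle$.

\begin{thm}\label{abstract}
Let $1<p<q<\infty$. Suppose that $\ct(E,F)\lesssim|E|^{1/p}|F|^{1/q'}$ for all $E,F$, and that there is $C_0>0$ such that, for $0<\eta\leq1$:

\textup{(A)} if $S^*\chi_{F_\iota}\geq\eta|F_\iota|^{1/q'}|H|^{-1/p'}$ on $H$ for $\iota=1,2$, then $|F_2|\lesssim\eta^{-C_0}|F_1|$;

\textup{(B)} if $S\chi_{E_\iota}\geq\eta|E_\iota|^{1/p}|G|^{-1/q}$ on $G$ for $\iota=1,2$, then $|E_2|\lesssim\eta^{-C_0}|E_1|$.

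\noindent Then $S:L^{p,r}\to L^{q,r}$ for every $r\in[p,q]$.
\end{thm}
\begin{proof}
After dividing $S$ by a constant we may assume that
\[\epsilon(E,F):=\ct(E,F)\,|E|^{-1/p}|F|^{-1/q'}\leq1.\]

\emph{Step 1: regular pairs.} Fix $c\in(0,1/4)$ such that $\Lambda=(1-2c)2^{\min(1/p,1/q')}>1$. For a pair with $\ct=\ct(E,F)>0$ and $\epsilon=\epsilon(E,F)$, put
\[E^\flat=\{z\in E:S^*\chi_F(z)\geq c\epsilon\ct/|E|\},\qquad F^\flat=\{w\in F:S\chi_E(w)\geq c\epsilon\ct/|F|\}.\]
Then $\ct(E^\flat,F^\flat)\geq(1-2c\epsilon)\ct$. Call $(E,F)$ \emph{regular} if $|E^\flat|\geq|E|/2$ and $|F^\flat|\geq|F|/2$.

If a pair is not regular, replace it by $(E^\flat,F^\flat)$; this multiplies $\epsilon$ by at least $\Lambda$. Since $\epsilon\leq1$, the process stops, and the successive values $\epsilon_i$ satisfy $\sum\epsilon_i\lesssim1$. Hence $\prod(1-2c\epsilon_i)\gtrsim1$. Thus every pair $(E,F)$ with $\ct(E,F)>0$ contains a regular pair $(E',F')$ with $\ct(E',F')\gtrsim\ct(E,F)$.

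\emph{Step 2: overlaps.} Say that a regular pair has \emph{type} $(\epsilon,i,l)$, where $\epsilon\leq1$ is a power of $2$ and $i,l\in\zed$, if
\[\epsilon/2<\epsilon(E,F)\leq\epsilon,\qquad2^i\leq|E|<2^{i+1},\qquad2^l\leq|F|<2^{l+1}.\]
We claim that finitely many regular pairs $(E_\nu,F_\nu)$, with the same $\epsilon$ but distinct types, satisfy
\begin{equation}\label{overlap}
\sum_\nu|E_\nu|\lesssim\log(2/\epsilon)\Big|\bigcup_\nu E_\nu\Big|,\qquad\sum_\nu|F_\nu|\lesssim\log(2/\epsilon)\Big|\bigcup_\nu F_\nu\Big|.
\end{equation}
Take two of them, of types $(\epsilon,i,l)$ and $(\epsilon,i',l')$. Let $H=E_\nu^\flat\cap E_{\nu'}^\flat$ and write $|H|=h\max(|E_\nu|,|E_{\nu'}|)$. Clearly $h\lesssim2^{-|i-i'|}$. If $h>0$, then on $H$
\[S^*\chi_{F_\nu}\geq\tfrac c4\epsilon^2|F_\nu|^{1/q'}|E_\nu|^{-1/p'}\geq\tfrac c4\epsilon^2h|F_\nu|^{1/q'}|H|^{-1/p'},\]
and the same holds for $\nu'$. So (A) gives $2^{|l-l'|}\lesssim(\epsilon^2h)^{-C_0}$. Combining the two bounds,
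\[h\lesssim2^{-|i-i'|/2}\min\big(1,\epsilon^{-1}2^{-|l-l'|/(2C_0)}\big).\]
The sum of the right side over $(i',l')$ is $O(\log(2/\epsilon))$. By regularity and the Cauchy--Schwarz inequality,
\[\Big(\sum_\nu|E_\nu|\Big)^2\lesssim\Big|\bigcup_\nu E_\nu\Big|\sum_{\nu,\nu'}|E_\nu^\flat\cap E_{\nu'}^\flat|\lesssim\log(2/\epsilon)\Big|\bigcup_\nu E_\nu\Big|\sum_\nu|E_\nu|.\]
This is the first half of (\ref{overlap}). The second follows from (B) in the same way.

\emph{Step 3: summation.} It suffices to prove $\langle Sf,g\rangle\lesssim\|f\|_{p,r}\|g\|_{q',r'}$ for finite sums $f=\sum2^k\chi_{E_k}$ and $g=\sum2^j\chi_{F_j}$, where the $E_k$ are disjoint and so are the $F_j$. Whenever $\ct(E_k,F_j)>0$, choose a regular pair $(E_{kj},F_{kj})$ inside $(E_k,F_j)$ by Step 1. If it has type $(\epsilon,i,l)$, then $\ct(E_k,F_j)\approx\epsilon2^{i/p+l/q'}$.

Among the indices $(k,j)$ of a given type, keep one with $k+j$ maximal, discard the others having the same $k$ or the same $j$, and repeat with those that remain. By summing geometric series, we see that the kept indices carry at least a third of $\sum2^{k+j}$ for that type. Let $\mathcal N_\epsilon$ be the set of all kept indices with a given $\epsilon$. Elements of $\mathcal N_\epsilon$ with a common $k$, or with a common $j$, have distinct types. Since $r/p\geq1$ and $r'/q'\geq1$, H\"older's inequality and (\ref{overlap}) give
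\begin{align*}
\langle Sf,g\rangle&\lesssim\sum_\epsilon\epsilon\sum_{(k,j)\in\mathcal N_\epsilon}2^k|E_{kj}|^{1/p}\,2^j|F_{kj}|^{1/q'}\\
&\leq\sum_\epsilon\epsilon\Big(\sum_{\mathcal N_\epsilon}2^{kr}|E_{kj}|^{r/p}\Big)^{1/r}\Big(\sum_{\mathcal N_\epsilon}2^{jr'}|F_{kj}|^{r'/q'}\Big)^{1/r'}\\
&\lesssim\sum_\epsilon\epsilon\,\big(\log(2/\epsilon)\big)^{1/p+1/q'}\Big(\sum_k2^{kr}|E_k|^{r/p}\Big)^{1/r}\Big(\sum_j2^{jr'}|F_j|^{r'/q'}\Big)^{1/r'}.
\end{align*}
The last line is $\lesssim\|f\|_{p,r}\|g\|_{q',r'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lorentz}]
Let $p=p_d$ and $q=q_d$, and note that
\[Q+d=dq'=np'=(Q+1)p=Qq.\]
Lemma \ref{multi}(a) with $F_1=F_2=F$ and $\beta_1=\beta_2=\beta$ gives $\beta|H|^{1/p'}\lesssim|F|^{1/q'}$, which is the restricted weak type bound. In (A) we may assume $|F_1|\leq|F_2|$. Substituting the hypotheses of (A) and (B) into parts (a) and (c) of Lemma \ref{multi} gives, respectively,
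\[\eta^{Q+d}(|F_2|/|F_1|)^{n\tau/q'}\lesssim1,\qquad\eta^{Q+d}(|E_2|/|E_1|)^{2/p-1}\lesssim1.\]
As $p<2$, both (A) and (B) hold. Now apply Theorem \ref{abstract} with $r=\max(u,p)$, which satisfies $u\leq r\leq\min(v,q)$.
\end{proof}

\section{Mixed norm estimates}
Put $P=\tp'=(d+2)/2$ and $\rho=\tr'=nP/d$. By duality, Theorem \ref{mixed} reduces to
\begin{equation}\label{dual}
\|X^*g\|_P^P\lesssim\sum_j2^{jP}\int_T|F_{j,t}|^{P/\rho}\,dt
\end{equation}
for finite sums $g=\sum_j2^j\chi_{F_j}$, where the $F_j$ are disjoint and bounded.

We shall use a Whitney decomposition in $t$, in the spirit of Tao, Vargas and Vega \cite{TVV}. At this endpoint all scales in $t$ are on the same footing, and no power of the scale is gained. We show instead that directions at distance $\delta$ interact strongly only if the slices $F_{j,t}$ concentrate on boxes of a shape determined by $\delta$. A given slice cannot do this for many values of $\delta$.

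By a \emph{dyadic interval} we mean $I=[m2^k,(m+1)2^k)$ with integers $k$ and $m\geq1$, so that (\ref{G2}) applies on $I\cap T$. Integrals over $I$ are understood to be over $I\cap T$. For $\delta,\lambda\in2^\zed$, let $\cd(t,\delta,\lambda)$ be the tiling of $\R^n$ by the dyadic rectangles with sides $\lambda\delta,\ldots,\lambda\delta^n$ in the coordinates given by $e_1(t),\ldots,e_n(t)$.

Given a dyadic interval $I$ of length $\delta$ and a number $W\in2^{d\zed}$, define $\lambda\in2^\zed$ and $V$ by
\[\lambda^d\delta^Q\leq W<2^d\lambda^d\delta^Q,\qquad V=\delta^{n/2}W^{n/d}.\]
For fixed $I$ the map $W\mapsto\lambda$ is a bijection. The boxes of $\cd(t,\delta,\lambda)$ have volume $\approx\lambda^n\delta^Q\approx V$. For $F\subset I\times\R^n$ we put
\[M(F)=\frac{|F|}{\delta V},\qquad\eta(F)=\sup_{t\in I\cap T}\ \sup_{B\in\cd(t,\delta,\lambda)}\frac{|F_t\cap B|}{|B|}.\]
The next lemma is a weak form of the principle that quasiextremals concentrate on model sets; compare \cite{C2,Bi}.

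\begin{lem}\label{local}
If $|E|=W$ and $F\subset I\times\R^n$, then
\[\frac1W\int_E\delta^{-1}X^*\chi_F\lesssim(1+M(F))\,\eta(F)^c.\]
\end{lem}
\begin{proof}
Let $\omega\leq1$ be the left side, which we may assume is positive, and let $K=(1+M(F))/\omega$. We must show that $\eta(F)\gtrsim K^{-C}$.

Put $\beta=\omega\delta/2$ and $H=\{z\in E:X^*\chi_F(z)\geq\beta\}$. Since $X^*\chi_F\leq\delta$, we have $|H|\geq\omega W/2$. Thus $\beta\gtrsim K^{-1}\delta$ and $\alpha:=\beta|H|/|F|\gtrsim K^{-2}\lambda$. Apply Lemma \ref{tower} with $F_1=F_2=F$ to obtain a set $\Omega$ of walks starting at a point $w_0$. They end in $Z=H$ if $d$ is even, and in $Z=F$ if $d$ is odd. Put $Z_0=W$ or $Z_0=\delta V$ respectively, so that $|Z|\leq KZ_0$.

On $\Omega$ we have $|\sigma_i|\gtrsim K^{-2}\lambda$ and $D(t_i,t_j)\gtrsim K^{-1}\delta$. Count the powers of $\lambda$ and $\delta$ as in Lemma \ref{multi}; they give $\lambda^d\delta^Q$ or $\lambda^n\delta^{Q+1}$, which is $\approx Z_0$. Hence the integral in Lemma \ref{jac}, taken over any subset with at least half the measure of $\Omega$, is $\gtrsim K^{-C}Z_0$. It is $\gtrsim RK^{-C}Z_0$ if $\max_i|\sigma_i|>R\lambda$ on that subset. As $|Z|\leq KZ_0$, there is $1\leq R\lesssim K^C$ such that the set $\Omega'$ on which $\max_i|\sigma_i|\leq R\lambda$ has at least half the measure of $\Omega$.

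The points of the walks in $\Omega'$ lie in
\[U=\Big\{w_0+\sum_{i=1}^d\sigma_i\Gamma(t_i):|\sigma_i|\leq R\lambda,\ t_i\in I\cap T\Big\}.\]
Since $\pi_t\Gamma(t')=\gamma(t')-\gamma(t)$, (\ref{G2}) shows that $\pi_t(U)$ meets $O(R^n)$ boxes of $\cd(t,\delta,\lambda)$ for each $t\in I\cap T$. So the set $F'$ of lines of $F$ that meet $U$ has $|F'|\lesssim R^n\eta(F)\delta V$.

If $d$ is odd, Lemma \ref{jac} applied to $\Omega'$ gives $|F'|\gtrsim K^{-C}\delta V$. If $d$ is even, it gives $|H\cap U|\gtrsim K^{-C}W$, while
\[\beta|H\cap U|\leq\int_{F'}X\chi_U\lesssim R\lambda|F'|.\]
Since $W\approx\lambda V$, in both cases $\eta(F)\gtrsim K^{-C}$.
\end{proof}

Say that dyadic intervals $I_1,I_2$, of lengths $\delta_1,\delta_2$, are \emph{$\Delta$-separated}, where $\Delta\geq1$, if $D\gtrsim\Delta(\delta_1\delta_2)^{1/2}$ on $I_1\times I_2$. Put $\theta_1=1/P$ and $\theta_2=1/P'$.

\begin{lem}\label{sets}
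For all sufficiently small $\epsilon>0$ the following holds. Let $I_1,I_2$ be $\Delta$-separated, let $F^{(i)}\subset I_i\times\R^n$, and let $|E|=W$. Then
\[\frac1W\int_E\prod_{i=1}^2\big(\delta_i^{-1}X^*\chi_{F^{(i)}}\big)^{\theta_i}\lesssim\Delta^{-\epsilon}\prod_{i=1}^2\Phi(F^{(i)})^{\theta_i},\]
where $\Phi=\eta^\epsilon M^{1/\rho}\min(M,M^{-1})^\epsilon$ is computed relative to $I_i$ and $W$.
\end{lem}
\begin{proof}
Let $\mathcal I$ be the left side and let $M_i=M(F^{(i)})$. For dyadic $b_1,b_2\leq1$, let $H\subset E$ be the set where $b_i\leq\delta_i^{-1}X^*\chi_{F^{(i)}}<2b_i$ for $i=1,2$. Put $h=|H|/W\leq1$. In (\ref{ab}) substitute
\[\beta_i=b_i\delta_i,\qquad D_0=\Delta(\delta_1\delta_2)^{1/2},\qquad|F^{(i)}|=M_i\delta_i^{(d+1)/2}W^{n/d}.\]
The powers of $\delta_1$ and $\delta_2$ cancel. Since $ab\geq n$, the cases $a=1$ and $a=2$ give
\[h\,b_1^{1/n}b_2^{P-1}\Delta\lesssim M_1^{1/n}M_2,\qquad h\,b_1^{3/n}b_2^{P-2}\Delta\lesssim M_1^{2/n}M_2^{(n-1)/n}.\]
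Take the geometric mean with weights $1-\vartheta$ and $\vartheta$, raise it to a power $\zeta\in(0,1)$, and use $h\leq h^\zeta$. This gives
\[h\,b_1^{\theta_1}b_2^{\theta_2}\lesssim b_1^{\theta_1-\zeta(1+2\vartheta)/n}\,b_2^{\theta_2-\zeta(P-1-\vartheta)}\,\Delta^{-\zeta}M_1^{\zeta(1+\vartheta)/n}M_2^{\zeta(n-\vartheta)/n}.\]
At $\zeta=1/P$ and $\vartheta=(d-2)/(d+2)$, the exponent of $M_i$ is $\theta_i/\rho$. The exponents of $b_1$ and $b_2$ on the right are then
\[\frac1P\Big(1-\frac{3d-2}{d^2+d-2}\Big)\qquad\text{and}\qquad\frac{\vartheta}{P},\]
which are positive because $d\geq3$. For all nearby $(\zeta,\vartheta)$ we can therefore sum over $b_1$ and $b_2$. The map from $(\zeta,\vartheta)$ to the exponents of $M_1,M_2$ is a local diffeomorphism, so these exponents can be perturbed independently, in either direction. Hence
\[\mathcal I\lesssim\Delta^{-c}\prod_i\big(M_i^{1/\rho}\min(M_i,M_i^{-1})^c\big)^{\theta_i}.\]
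On the other hand, H\"older's inequality and Lemma \ref{local} give
\[\mathcal I\lesssim\prod_i\big((1+M_i)\eta(F^{(i)})^c\big)^{\theta_i}.\]
A geometric mean of these two bounds, with sufficiently small weight on the second, proves the lemma.
\end{proof}

To sum over scales we use an embedding familiar from refined Strichartz inequalities; see \cite{MVV,BV} for cubes and \cite{RV} for rectangles. We include the short proof.

\begin{lem}\label{embed}
If $1<u<v<\infty$ and $A\subset\R^n$, then
\[\sum_B|B|^{u-v}|A\cap B|^v\lesssim|A|^u,\]
where $B$ runs over all the dyadic rectangles in $\R^n$.
\end{lem}
\begin{proof}
Let $r=v/u\in(1,v)$. It suffices to show that $\phi\mapsto(|B|^{1/r-1}\int_B\phi)_B$ is bounded from $L^r$ to $\ell^v$. This operator is a tensor product and $r\leq v$, so Minkowski's inequality reduces matters to dimension one. There, if $\|\phi\|_r=1$ and $\mathcal M$ denotes the maximal operator, the $v$th power of the $\ell^v$ norm is at most
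\[\int\sum_{B\ni x}|B|^{u-1}\min\big(\mathcal M\phi(x),|B|^{-1/r}\big)^v\,dx\lesssim\int(\mathcal M\phi)^r\lesssim1.\qedhere\]
\end{proof}

Fix $\epsilon$ as in Lemma \ref{sets}, and define
\[\frac1{\rho_1}=\frac1\rho-\frac\epsilon4,\qquad u=\frac{\rho_1}\rho=1+\frac{\epsilon\rho_1}4,\qquad v=1+\frac{\epsilon\rho_1}2.\]
We take $\epsilon$ so small that $\rho<\rho_1\leq P$. Note that $1<u<v$ and
\begin{equation}\label{Phi}
\Phi\leq\big(\eta\min(M,M^{-1})\big)^{\epsilon/2}\big(\eta^{v-1}M\big)^{1/\rho_1}.
\end{equation}
For the function $g$ in (\ref{dual}) put $X_I^*g=X^*(g\chi_{I\times\R^n})$ and
\begin{align*}
\Sigma_j(t,\delta,\lambda)&=\sum_{B\in\cd(t,\delta,\lambda)}|B|^{u-v}|F_{j,t}\cap B|^v,\\
\mathcal S(I)&=\sum_j2^{jP}\sum_{\lambda\in2^\zed}\int_I\Sigma_j(t,|I|,\lambda)^{P/\rho_1}\,dt.
\end{align*}
Since $n\geq2$, different pairs $(\delta,\lambda)$ give rectangles with different side lengths. We apply Lemma \ref{embed} for each $t$ in the basis $e_1(t),\ldots,e_n(t)$. As $P/\rho_1\geq1$, we obtain
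\begin{equation}\label{sumS}
\sum_{I\text{ dyadic}}\mathcal S(I)\leq\sum_j2^{jP}\int_T\Big(\sum_{\delta,\lambda}\Sigma_j(t,\delta,\lambda)\Big)^{P/\rho_1}dt\lesssim\sum_j2^{jP}\int_T|F_{j,t}|^{P/\rho}\,dt.
\end{equation}

\begin{lem}\label{bilinear}
If $I_1,I_2$ are $\Delta$-separated, then
\[\int_{\R^d}X_{I_1}^*g\,(X_{I_2}^*g)^{P-1}\lesssim\Delta^{-\epsilon}\mathcal S(I_1)^{1/P}\mathcal S(I_2)^{1/P'}.\]
\end{lem}
\begin{proof}
Fix $W$, and let $I$ be either interval, with its associated $\delta,\lambda,V$. For integers $h\geq0$, let $F_{jh}$ consist of those $(t,y)\in F_j$ with $t\in I$ for which the box $B\in\cd(t,\delta,\lambda)$ containing $y$ satisfies
\[2^{-h-1}<|F_{j,t}\cap B|/|B|\leq2^{-h}.\]
These sets partition $F_j\cap(I\times\R^n)$ up to a null set, and $\eta(F_{jh})\leq2^{-h}$. Write $M_{jh}=M(F_{jh})$. By the definition of $\Sigma_j$,
\[Y_{jh}:=2^j\big(2^{-h(v-1)}M_{jh}\big)^{1/\rho_1}\lesssim Y:=\sup_j2^jV^{-1/\rho}\Big(\frac1\delta\int_I\Sigma_j(t,\delta,\lambda)\,dt\Big)^{1/\rho_1}.\]
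For fixed $h$ and $l$, the numbers $Y_{jh}$ with $2^l\leq M_{jh}<2^{l+1}$ are comparable to distinct terms of a geometric progression, and they are $\lesssim Y$. So (\ref{Phi}) gives, for $\theta\in\{\theta_1,\theta_2\}$,
\begin{equation}\label{geo}
\sum_{j,h}\big(2^j\Phi(F_{jh})\big)^\theta\lesssim\sum_{h\geq0}\sum_{l\in\zed}2^{-\theta\epsilon(h+|l|)/2}\,Y^\theta\lesssim Y^\theta.
\end{equation}
Moreover $W\delta^P=\delta V^{P/\rho}$. Jensen's inequality and summation over $W$ therefore give
\begin{equation}\label{sumW}
\sum_WW(\delta Y)^P\leq\mathcal S(I).
\end{equation}

Now let $G=(X_{I_1}^*g)^{\theta_1}(X_{I_2}^*g)^{\theta_2}$, and let $Y_i(W)$ be the quantity $Y$ for $I_i$. Expand both factors of $G$, using the subadditivity of $x\mapsto x^{\theta_i}$. By Lemma \ref{sets} and (\ref{geo}), the decreasing rearrangement of $G$ satisfies
\[G^*(W)\leq\sup_{|E|=W}\frac1W\int_EG\lesssim\Delta^{-\epsilon}\prod_i\big(\delta_iY_i(W)\big)^{\theta_i}.\]
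Since $\int G^P\lesssim\sum_{W\in2^{d\zed}}WG^*(W)^P$, the lemma follows from H\"older's inequality and (\ref{sumW}).
\end{proof}

Let $J_k=[2^k,2^{k+1})$. Let $\mathcal W$ be the set of ordered pairs $(I_1,I_2)$ of dyadic intervals which have equal length, lie in a common $J_k$, and satisfy $|I_1|\leq\operatorname{dist}(I_1,I_2)\leq2|I_1|$.

\begin{lem}\label{whitney}
If $\nu$ is a finite absolutely continuous measure on $(0,\infty)$ and $\epsilon'>0$, then
\[\nu((0,\infty))^P\lesssim_{\epsilon'}\sum_{(I_1,I_2)\in\mathcal W}\nu(I_1)\nu(I_2)^{P-1}+\sum_{|k-l|\geq2}2^{\epsilon'|k-l|}\nu(J_k)\nu(J_l)^{P-1}.\]
\end{lem}
\begin{proof}
By H\"older's inequality in $l$, the left side is $\lesssim\sum_{k,l}2^{\epsilon'|k-l|}\nu(J_k)\nu(J_l)^{P-1}$. The terms with $|k-l|\leq1$ contribute $\lesssim\sum_k\nu(J_k)^P$. So we may assume that $\nu$ is a probability measure on one $J_k$, and we must show that the sum over $\mathcal W$ is $\gtrsim1$.

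Let $I^0\subset J_k$ be a shortest dyadic interval with $\nu(I^0)\geq1/16$. Its triple $3I^0$ is covered by six intervals of half its length, so $\nu(3I^0)\leq6/16$. For $t\in J_k\setminus3I^0$, let $I_2\supset I^0$ be the largest dyadic interval with $t\notin3I_2$, and let $I_1\ni t$ be dyadic of the same length. Then $(I_1,I_2)\in\mathcal W$ and $\nu(I_2)\geq1/16$. The intervals $I_1$ so obtained cover $J_k\setminus3I^0$, which has measure at least $10/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
For each $z$, apply Lemma \ref{whitney} to $d\nu=g(t,\pi_tz)\,dt$ with $\epsilon'=\epsilon\tau/2$, and integrate in $z$. The pairs in $\mathcal W$ are $1$-separated. For $|k-l|\geq2$, the intervals $J_k$ and $J_l$ are $2^{\tau|k-l|}$-separated. Lemma \ref{bilinear} therefore gives
\[\|X^*g\|_P^P\lesssim\sum_{\mathcal W}\mathcal S(I_1)^{1/P}\mathcal S(I_2)^{1/P'}+\sum_{k,l}2^{-\epsilon\tau|k-l|/2}\mathcal S(J_k)^{1/P}\mathcal S(J_l)^{1/P'}.\]
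Each dyadic interval occurs in $O(1)$ pairs of $\mathcal W$, so the right side is $\lesssim\sum_I\mathcal S(I)$. By (\ref{sumS}), this proves (\ref{dual}).
\end{proof}

\section{Final remarks}
The polynomial nature of $\gamma$ entered only through Lemma \ref{curve}. If $\gamma$ is smooth and has nonvanishing torsion on a compact interval, then (\ref{G1}) with $\tau=1/2$, and (\ref{G2}) with $e_j=\gamma^{(j)}$, hold on all short subintervals. Both theorems therefore hold for every such curve, with constants depending on the curve.

Theorem \ref{abstract} also applies to convolution with the moment curve,
\[Sf(x)=\int_{-1}^1f(x-(t,\ldots,t^d))\,dt,\qquad p=\frac{d+1}2,\quad q=\frac{d(d+1)}{2(d-1)},\]
which is of restricted weak type $(p,q)$ by \cite{C1}. Stovall \cite[\S5]{S} proved the following two inequalities. If $S^*\chi_{F_\iota}\geq\beta_\iota$ on $H$ and $\ct(H,F_\iota)\geq\alpha_\iota|F_\iota|$, with $\alpha_2\leq\alpha_1$ and $\beta_2\geq\beta_1$, then
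\[|F_2|\gtrsim\alpha_1^{Q-a}\alpha_2^a\beta_1^{d-b}\beta_2^b\]
for some $(a,b)$ in a finite list of pairs satisfying $b/q'-a/q>1$. If $S\chi_{E_\iota}\geq\alpha_\iota$ on $G$ and $\ct(E_\iota,G)\geq\beta_\iota|E_\iota|$, with $\alpha_2\geq\alpha_1$, then
\[|E_2|\gtrsim\alpha_2^d\alpha_1^Q(\beta_1/\alpha_1)^{d-1}.\]
Under the hypotheses of (A) and (B), with $|F_1|\leq|F_2|$ and $|E_1|\leq|E_2|$, these become
\[\eta^{Q+d}(|F_2|/|F_1|)^{b/q'-a/q-1}\lesssim1,\qquad\eta^{Q+d}(|E_2|/|E_1|)^{d/p-1}\lesssim1.\]
Since $d>p$, both hypotheses hold. Thus $S:L^{p,u}\to L^{q,v}$ whenever $u\leq v$, $u\leq q$ and $v\geq p$. In \cite{S} these conditions are shown to be necessary, and to be sufficient when all three are strict. The endpoint cases were known for $d=2$ \cite{BOS} and in part for $d=3$ \cite{BS}.

\end{document}
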